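\documentclass[11pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lg}{\mathcal{L}_\Gamma}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}

\begin{document}

\title{Decay in Time for One Dimensional Plasmas\\
with Many Components or with a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neutral collisionless plasma is studied in one space dimension, for
data of any size. For the classical and relativistic Vlasov-Poisson
systems with any number of species, the monotone functional known for
two species is shown to have an analogue exactly when the spread of
the charge-to-mass ratios is at most a factor of two. Another such
functional is found for the relativistic Vlasov-Maxwell system when
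each of two species has a single transverse canonical momentum. In
both settings the local charges and the longitudinal field tend to
zero uniformly in space. Except possibly at the threshold, the plasma
also approaches a self-similar expansion.
\end{abstract}

\section{Introduction}

Let $N$ species of particles, with masses $m_\alpha>0$ and charges
$q_\alpha\neq0$, move on a line according to
\begin{equation}\label{VP}
\left\{\begin{gathered}
\partial_t f_\alpha+\omega(u)\,\partial_x f_\alpha
+\kappa_\alpha E\,\partial_u f_\alpha=0,\qquad
\kappa_\alpha=q_\alpha/m_\alpha,\\
\rho=\sum_\alpha q_\alpha\int f_\alpha\,du,\qquad
E(t,x)=\int_{-\infty}^x\rho(t,y)\,dy .
\end{gathered}\right.
\end{equation}
The variable $u\in\mathbb{R}$ is momentum per unit mass. The choice
$\omega(u)=u$ gives the Vlasov-Poisson system (``VP''), and
$\omega(u)=u/\sqrt{1+u^2}$ gives its relativistic version (``RVP'').
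The data are nonnegative, $C^1$, compactly supported, and neutral:
$\int\rho(0,x)\,dx=0$. Both signs of charge are assumed to occur. Let
$a_\pm$ and $b_\pm$ be the least and greatest values of
$|\kappa_\alpha|$ among the species of sign $\pm$, and put
\begin{equation}\label{Lambda}
\Lambda=\frac{b_+b_-}{a_+a_-}\geq1 .
\end{equation}
For two species $\Lambda=1$. A plasma of electrons and fully stripped
$^1$H, $^2$H, $^4$He, $^{12}$C, $^{14}$N and $^{16}$O has
$\Lambda<2$, and so does a deuterium-tritium-helium plasma.

The second model is the one and one-half dimensional relativistic
Vlasov-Maxwell system (``RVM'') for two species with charges $\pm1$
and masses $m_\pm$:
\begin{equation}\label{RVM}
\left\{\begin{gathered}
\partial_t f+\hat v_1\partial_x f+(E_1+\hat v_2B)\partial_{v_1}f
+(E_2-\hat v_1B)\partial_{v_2}f=0,\\
\partial_t g+\hat v_1\partial_x g-(E_1+\hat v_2B)\partial_{v_1}g
-(E_2-\hat v_1B)\partial_{v_2}g=0,\\
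\rho=\int(f-g)\,dv,\qquad j=\int\hat v\,(f-g)\,dv,\qquad
E_1=\int_{-\infty}^x\rho\,dy,\\
\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0 .
\end{gathered}\right.
\end{equation}
Now $v\in\mathbb{R}^2$ is momentum. The quantities
$$M=\sqrt{m_\pm^2+v_2^2},\qquad v_0=\sqrt{M^2+v_1^2},\qquad
\hat v=v/v_0$$
are always computed with the mass of the species they multiply. The
data are again nonnegative and neutral, and $E_2,B$ are initially
$C^1$ with compact support. If $A=\int_{-\infty}^xB\,dy$, the
canonical momentum $v_2\pm A$ is constant along the characteristics of
the species of sign $\pm$. A solution will be called \emph{smooth} if
$f$ and $g$ are initially $C^1$ with compact support. It will be
called \emph{cold} if
\begin{equation}\label{cold}
f=\tilde f(t,x,v_1)\,\delta(v_2+A-\pi_+),\qquad
g=\tilde g(t,x,v_1)\,\delta(v_2-A-\pi_-),
\end{equation}
where $\pi_\pm$ are constants and $\tilde f,\tilde g$ are initially
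$C^1$ with compact support. In that case
$\partial_t\tilde f+\hat v_1\partial_x\tilde f
+(E_1+\hat v_2B)\partial_{v_1}\tilde f=0$ with $v_2=\pi_+-A$, and
similarly for $\tilde g$. This is the standard reduction used for
laser-plasma interaction (\cite{CL}, \cite{Bos}). It places no limit
on the density, the longitudinal temperature or the strength of the
fields.

All these solutions are global and keep compact support (see
\cite{GS}, \cite{GPS2}, \cite{GPS3}, and Remark 1 for the cold case).
Much less is known about their behavior for large times. In three
dimensions there are decay estimates for VP (\cite{IR}, \cite{Per})
and precise asymptotics under a decay hypothesis (\cite{Pan}). In one
dimension the monocharged VP system is treated in \cite{BKR} and
\cite{Sch}. For a neutral plasma on the line, Glassey, Pankavich and
Schaeffer \cite{GPS1} found a monotone functional for \emph{two}
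species and deduced that the local charges and the field tend to zero.
They asked for the same conclusions with more species, and with the
Maxwell equations (\cite[Remarks 4 and 5]{GPS1}). In those two cases
the results of \cite{GPS2} and \cite{GPS3} bound the growth of the
momenta and exclude steady states, but we know of no earlier decay
theorem.

Section 2 contains the identities. We prove that a monotone functional
of the type used in \cite{GPS1} exists for (\ref{VP}) if and only if
$\Lambda\leq2$. We then construct one for cold solutions of
(\ref{RVM}), where the magnetic terms combine into a positive
quadratic form. These functionals are interaction Morawetz functionals
in the sense of \cite{PV} (see also \cite{Ser}). Sections 3 and 4,
which adapt estimates from \cite{GPS1}, give the decay of the local
charges and of the field. Section 5 shows that the density converges
in the variable $x/t$.

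The two questions of \cite{GPS1} are not answered in full. For
$\Lambda>2$ we prove only that no functional of this type exists. For
smooth solutions of (\ref{RVM}) we prove only that a time average of
the field is small when the canonical momenta are close together.
Below, $C$ is a constant which may depend on the data but not on $t$.

\section{The Identities}

For a solution of (\ref{VP}) write
$$F_\alpha=\int f_\alpha\,du,\qquad
\f_\alpha=\int_{-\infty}^xF_\alpha\,dy,\qquad
p_\alpha=\int uf_\alpha\,du,$$
$$K_{\alpha\beta}=\iint(u-w)\big(\omega(u)-\omega(w)\big)
f_\alpha(t,x,w)f_\beta(t,x,u)\,du\,dw\geq0 .$$
The total mass density is $\mu=\sum m_\alpha F_\alpha$, and
$\M=\sum m_\alpha\f_\alpha$ is its integral. The mass of each species
is conserved. So is the energy
$$\sum_\alpha m_\alpha\iint\gamma(u)f_\alpha\,du\,dx
+\frac12\int E^2\,dx,$$
where $\gamma=u^2/2$ for VP and $\gamma=\sqrt{1+u^2}$ for RVP.

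\begin{theorem}\label{idN}
If $\Lambda\leq2$, every solution of VP or RVP satisfies
$$\int_0^\infty\!\!\int K_{\alpha\alpha}\,dx\,dt\leq C
\qquad\text{for all }\alpha .$$
If $\Lambda<2$, then in addition
$$\int_0^\infty\!\!\int\left(K_{\alpha\beta}+E^2F_\alpha\right)dx\,dt
\leq C\qquad\text{for all }\alpha,\beta .$$
\end{theorem}
{\bf Proof:} Given a real $N\times N$ matrix $\Gamma$, define
\begin{equation}\label{L}
\Lg(t)=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\int\f_\alpha\,p_\beta\,dx .
\end{equation}
The conservation laws bound $\f_\alpha$ and $\int|p_\beta|\,dx$, so
$|\Lg|\leq C$. The Vlasov equations give
$$\partial_t\f_\alpha=-\int\omega f_\alpha\,du,\qquad
\partial_tp_\beta+\partial_x\int u\,\omega f_\beta\,du
=\kappa_\beta EF_\beta .$$
After an integration by parts, $\frac{d}{dt}\Lg=I+J$ with
\begin{equation}\label{IJ}
\begin{split}
I&=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\iiint
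u\big(\omega(u)-\omega(w)\big)f_\alpha(t,x,w)f_\beta(t,x,u)\,du\,dw\,dx,\\
J&=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,\kappa_\beta
\int\f_\alpha F_\beta E\,dx .
\end{split}
\end{equation}
For symmetric $\Gamma$ we may exchange $(\alpha,w)$ with $(\beta,u)$,
which gives $I=\frac12\sum\Gamma_{\alpha\beta}\int K_{\alpha\beta}\,dx$.

Now take
\begin{equation}\label{Gamma}
\Gamma_{\alpha\beta}=s\,m_\alpha m_\beta+c\,q_\alpha q_\beta
=m_\alpha m_\beta\,(s+c\,\kappa_\alpha\kappa_\beta).
\end{equation}
Since $\sum m_\beta\kappa_\beta F_\beta=\partial_xE$ and
$\sum q_\alpha\f_\alpha=E$,
$$J=s\int\M E\,\partial_xE\,dx
+c\int E^2\sum_\alpha q_\alpha\kappa_\alpha F_\alpha\,dx
=\int E^2\sum_\alpha m_\alpha\left(c\kappa_\alpha^2-\frac s2\right)F_\alpha\,dx .$$
Neutrality gives
$\int E^2\sum m_\alpha\kappa_\alpha F_\alpha\,dx
=\frac13\int\partial_x(E^3)\,dx=0$. Adding $c(a_--a_+)$ times this
integral, we obtain
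\begin{equation}\label{J}
J=\int E^2\sum_\alpha m_\alpha\left[c(\kappa_\alpha-a_+)(\kappa_\alpha+a_-)
+c\,a_+a_--\frac s2\right]F_\alpha\,dx .
\end{equation}
No $\kappa_\alpha$ lies in $(-a_-,a_+)$, so
$(\kappa_\alpha-a_+)(\kappa_\alpha+a_-)\geq0$.

When $\Lambda\leq2$ we can choose $s=1$ and
$$\frac1{2a_+a_-}\leq c\leq\frac1{b_+b_-}.$$
The left inequality makes every bracket in (\ref{J}) nonnegative. The
right one makes every $\Gamma_{\alpha\beta}$ nonnegative, and
$\Gamma_{\alpha\alpha}\geq m_\alpha^2$. When $\Lambda<2$ both
inequalities can be made strict, and then all the brackets and all the
$\Gamma_{\alpha\beta}$ are positive. Integrating
$\frac{d}{dt}\Lg=I+J$ in time completes the proof.
\done

The functional of \cite{GPS1} is (\ref{L}) with $N=2$ and $\Gamma$
diagonal, and the part of (\ref{Gamma}) containing $c$ was used for a
single species in \cite{GPS2}. The next proof shows that a diagonal
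$\Gamma$ can never work when $N\geq3$, and that the factor two cannot
be improved in this class.

\begin{theorem}\label{sharp}
For VP, and also for RVP, there is a matrix $\Gamma\neq0$ such that
$\Lg$ is nondecreasing along every solution if and only if
$\Lambda\leq2$.
\end{theorem}
{\bf Proof:} One direction was just proved. Suppose conversely that
$I+J\geq0$ for all neutral data. Replacing each $f_\alpha(x,u)$ by
$\lambda f_\alpha(\lambda x,u)$ multiplies $I$ by $\lambda$ and leaves
$J$ unchanged. Hence $I\geq0$ and $J\geq0$ separately.

We first use $I\geq0$. Give two species $\alpha\neq\beta$ the same
spatial profile, and let their momenta concentrate at $w$ and $u$
respectively. Restore neutrality with a population that is supported
elsewhere in $x$ and is also concentrated in momentum. In the limit,
$$(\Gamma_{\alpha\beta}u-\Gamma_{\beta\alpha}w)
\big(\omega(u)-\omega(w)\big)\geq0\qquad\text{for all }u,w .$$
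Taking $u=1$ and letting $w\to1$ from either side gives
$\Gamma_{\alpha\beta}=\Gamma_{\beta\alpha}$, and then
$\Gamma_{\alpha\beta}\geq0$. A single species with a spread of
momenta, neutralized in the same way, gives
$\Gamma_{\alpha\alpha}\geq0$.

Next we use $J\geq0$. Regard $m=(m_\alpha)$, $q=(q_\alpha)$ and
$F=(F_\alpha)$ as vectors, and let $y,z\in q^\perp$ have positive
entries. Let $\chi_1,\chi_2\geq0$ be bump functions of integral one,
with $\chi_1$ supported to the left of $\chi_2$. Let $\psi\geq0$ be a
bump function with compact support in $\{\chi_2>0\}$. Start from
$F=y\chi_1+\delta z\chi_2$ with $\delta>0$, and add
$\varepsilon\psi'/q_1$ to $F_1$, where $|\varepsilon|$ is small. Then
$E=\varepsilon\psi$ and
$$J=\varepsilon\delta\Big(\sum_\beta\kappa_\beta(\Gamma y)_\beta z_\beta
\int\psi\chi_2\,dx+O(\delta)\Big)+O(\varepsilon^2),$$
where the bracket does not depend on $\varepsilon$. As $\varepsilon$
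may have either sign, the bracket vanishes. Letting $\delta\to0$ gives
$\sum\kappa_\beta(\Gamma y)_\beta z_\beta=0$. Vectors with positive
entries span $q^\perp$, so this holds for all $y,z\in q^\perp$.

It follows that $(\kappa_\beta(\Gamma y)_\beta)$ is a multiple of $q$,
that is, $\Gamma y=l(y)\,m$ for $y\in q^\perp$. Symmetry gives
$l(y)\,m\cdot z=l(z)\,m\cdot y$, and hence $l(y)=s\,m\cdot y$ for some
$s$. The symmetric matrix $\Gamma-s\,m\otimes m$ annihilates
$q^\perp$, so it equals $c\,q\otimes q$. Thus $\Gamma$ has the form
(\ref{Gamma}).

Finally, take a layer of a species with $\kappa_\alpha=a_+$ and, to its
right, a disjoint layer of a species with $\kappa_\alpha=-a_-$, each
of absolute charge one. Then (\ref{J}) reads
$$J=\frac13\left(\frac1{a_+}+\frac1{a_-}\right)
\left(c\,a_+a_--\frac s2\right).$$
Together with $\Gamma_{\alpha\beta}\geq0$, this yields
$c\,b_+b_-\leq s\leq2c\,a_+a_-$. If $c\leq0$ then $s\leq0$, and
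$\Gamma_{\alpha\alpha}\geq0$ forces $\Gamma=0$. Therefore $c>0$, and
so $\Lambda\leq2$.
\done

We turn to (\ref{RVM}). Let $F=\int f\,dv$ and $G=\int g\,dv$, and let
$\f,\g$ be their integrals from $-\infty$ to $x$, so that
$E_1=\f-\g$. The charge $Q=\int F\,dx=\int G\,dx$ and the energy
$$H=\iint v_0(f+g)\,dv\,dx+\frac12\int\left(|E|^2+B^2\right)dx$$
are conserved. Define
$$k_f=\frac12\iint(v_1-v_1')(\hat v_1-\hat v_1')
f(t,x,v)f(t,x,v')\,dv\,dv',$$
define $k_g$ in the same way, and put
$$\Pi=\frac12\left(|E|^2+B^2\right)+\hat v_2E_1B-\hat v_1E_2B .$$
From now on $m=\min(m_+,m_-)$. For a smooth solution, suppose that the
canonical momenta of each species lie in an interval of length $P$.
Let $\ell$ be the larger of
$$\int\sup_{x,v_1}f\big(0,x,v_1,\pi-A(0,x)\big)\,d\pi,\qquad
\int\sup_{x,v_1}g\big(0,x,v_1,\pi+A(0,x)\big)\,d\pi .$$
The number $\ell$ stays bounded when cold data are approximated by
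mollifying the $\delta$ in (\ref{cold}).

\begin{theorem}\label{idM}
We have $\Pi\geq m^2E_1^2/(2M^2)$. For a cold solution of
(\ref{RVM}), $k_f$ and $k_g$ are nonnegative and
$$\int_0^\infty\!\!\int\left(k_f+k_g+\int\Pi\,(f+g)\,dv\right)dx\,dt\leq C .$$
For a smooth solution and every $T>0$,
$$\int_0^T\!\!\iint\Pi\,(f+g)\,dv\,dx\,dt
\leq C+2Q\ell\,\frac{m+P}{m^2}\,P^3\,T .$$
\end{theorem}
{\bf Proof:} For smooth and cold solutions alike,
\begin{gather*}
\partial_t\f=-\int\hat v_1f\,dv,\qquad
\partial_t\int v_0f\,dv+\partial_x\int v_1f\,dv=\int\hat v\cdot E\,f\,dv,\\
\partial_t\int v_1f\,dv+\partial_x\int v_1\hat v_1f\,dv
=\int(E_1+\hat v_2B)f\,dv .
\end{gather*}
The same equations hold for $g$ with the signs of the fields reversed.
The field equations give
\begin{gather*}
\tfrac12\partial_t\left(|E|^2+B^2\right)+\partial_x(E_2B)=-j\cdot E,\\
\partial_t(E_2B)+\tfrac12\partial_x\left(E_2^2+B^2-E_1^2\right)
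=-\rho E_1-j_2B .
\end{gather*}

Let $\phi$ be a smooth function; a general $\phi$ will be needed in
Section 5. We weight the two species by $\phi(\f)$ and $\phi(\g)$, and
the field by the mean value
$$W=\int_0^1\phi(\g+rE_1)\,dr .$$
Set
$$\sigma=\int_0^1r\,\phi'(\g+rE_1)\,dr,\qquad
\tau=\int_0^1(1-r)\,\phi'(\g+rE_1)\,dr .$$
Integration by parts in $r$ and the chain rule show that
\begin{equation}\label{W}
\begin{gathered}
\phi(\f)-W=\sigma E_1,\qquad W-\phi(\g)=\tau E_1,\\
\partial_xW=\int(\sigma f+\tau g)\,dv,\qquad
\partial_tW=-\int\hat v_1(\sigma f+\tau g)\,dv .
\end{gathered}
\end{equation}
The weighted energy, momentum and stress are
\begin{align*}
e_\phi&=\int v_0\big(\phi(\f)f+\phi(\g)g\big)\,dv
+\tfrac12W\left(|E|^2+B^2\right),\\
p_\phi&=\int v_1\big(\phi(\f)f+\phi(\g)g\big)\,dv+WE_2B,\\
S_\phi&=\int v_1\hat v_1\big(\phi(\f)f+\phi(\g)g\big)\,dv
+\tfrac12W\left(E_2^2+B^2-E_1^2\right).
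\end{align*}
The balance laws above give
\begin{align*}
\partial_tp_\phi+\partial_xS_\phi
={}&\phi'(\f)k_f+\phi'(\g)k_g
+E_2B\,\partial_tW+\tfrac12\left(E_2^2+B^2-E_1^2\right)\partial_xW\\
&+\int(E_1+\hat v_2B)\big[(\phi(\f)-W)f+(W-\phi(\g))g\big]\,dv .
\end{align*}
Inserting (\ref{W}), we find
\begin{equation}\label{mom}
\partial_tp_\phi+\partial_xS_\phi
=\phi'(\f)k_f+\phi'(\g)k_g+\int\Pi\,(\sigma f+\tau g)\,dv .
\end{equation}
The same computation for the energy yields
\begin{equation}\label{en}
\partial_te_\phi+\partial_xp_\phi
=\phi'(\f)k^0_f+\phi'(\g)k^0_g+\int\Pi^0\,(\sigma f+\tau g)\,dv .
\end{equation}
Here $k_f^0$ and $k_g^0$ are $k_f$ and $k_g$ with the factor
$v_1-v_1'$ replaced by $v_0-v_0'$, and
$$\Pi^0=E_1\,\hat v\cdot E-\tfrac12\hat v_1\left(|E|^2+B^2\right)+E_2B .$$

The sign of $\Pi$ comes from the identity
$$\Pi\pm\Pi^0=\tfrac12(1\pm\hat v_1)E_1^2+\hat v_2E_1(B\pm E_2)
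+\tfrac12(1\mp\hat v_1)(B\pm E_2)^2 .$$
Minimizing over $B\pm E_2$ bounds the right side below by
$(1-|\hat v|^2)E_1^2/\big(2(1\mp\hat v_1)\big)$. Therefore
\begin{equation}\label{Pi}
|\Pi^0|\leq\Pi,\qquad
\Pi\geq\frac{1-|\hat v|^2}{2(1-\hat v_1^2)}\,E_1^2
\geq\frac{m^2}{2M^2}\,E_1^2 .
\end{equation}

Now take $\phi(a)=a$, so that $\sigma=\tau=\frac12$ and
$|\int p_\phi\,dx|\leq QH$. Integrating (\ref{mom}) gives
\begin{equation}\label{main}
\int_0^T\!\!\int\left(k_f+k_g+\frac12\int\Pi\,(f+g)\,dv\right)dx\,dt\leq2QH .
\end{equation}
In a cold solution, all particles of one species at a point $(t,x)$
have the same $M$. For fixed $M$, $\hat v_1$ increases with $v_1$ and
$|\partial v_0/\partial v_1|\leq1$. Hence
\begin{equation}\label{k}
|k_f^0|\leq k_f,\qquad|k_g^0|\leq k_g,
\end{equation}
and the assertion about cold solutions follows.

For a smooth solution we estimate the negative part of $k_f$. Fix $v$
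with $v_1\neq0$, fix $v_2'$, and let $M,M'$ be the corresponding
values of $M$. On the support, $|M-M'|\leq|v_2-v_2'|\leq P$. Since
$\hat v_1$ is an increasing function of $v_1/M$, the product
$(v_1-v_1')(\hat v_1-\hat v_1')$ is negative only when $v_1'$ lies
between $v_1$ and $v_1M'/M$. This interval has length at most
$|v_1|P/M$. On it we have $|v_1-v_1'|\leq|v_1|P/M$ and, by the mean
value theorem,
$$|\hat v_1-\hat v_1'|\leq
\left|\frac{v_1}{\sqrt{M^2+v_1^2}}-\frac{v_1}{\sqrt{M'^2+v_1^2}}\right|
\leq\frac{P(M+P)}{v_1^2}.$$
So the integral in $v_1'$ of the negative part is at most
$P^3(M+P)/M^2\leq P^3(m+P)/m^2$. Both $f$ and $v_2+A$ are constant on
characteristics, so $\int\sup_{v_1'}f(t,x,v')\,dv_2'\leq\ell$.
Consequently
$$k_f\geq-\frac12\,\ell\,\frac{m+P}{m^2}\,P^3F ,$$
and likewise for $k_g$. Substituting in (\ref{main}) proves the last
assertion.
\done

\section{Decay Estimates}

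In this section $F$ stands for the spatial density of any one species.
The first theorem applies the splitting argument of \cite{GPS1} to the
new identities.

\begin{theorem}\label{Lp}
For VP with $\Lambda\leq2$,
$$\int_0^\infty\!\!\int F^4\,dx\,dt<\infty .$$
For RVP with $\Lambda\leq2$, and for cold solutions of RVM,
$$\int_0^\infty\left(\int F^{7/4}\,dx\right)^4dt<\infty .$$
\end{theorem}
{\bf Proof:} Let $h\geq0$ be bounded and integrable on $\mathbb{R}$,
with $n=\int h>0$ and $k=\iint(u-w)^2h(u)h(w)\,du\,dw$. Treating
$|u-w|<R$ and $|u-w|\geq R$ separately gives
$n^2\leq2R\|h\|_\infty n+R^{-2}k$. With $R=n/(4\|h\|_\infty)$ this
becomes
\begin{equation}\label{n4}
n^4\leq32\,\|h\|_\infty^2\,k .
\end{equation}
The functions $f_\alpha$, $\tilde f$ and $\tilde g$ are constant on
characteristics, hence bounded. For VP we get
$F_\alpha^4\leq CK_{\alpha\alpha}$, and Theorem \ref{idN} applies.

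For a cold solution of RVM, fix $(t,x)$ with $F>0$ and put
$e=\int v_0f\,dv$ and $V=2e/F$. The set $\{v_0\leq V\}$ is an interval
in $v_1$ which carries at least half of $F$. On this interval
$\partial\hat v_1/\partial v_1=M^2/v_0^3\geq m^2V^{-3}$. Applying
(\ref{n4}) to the restriction of $\tilde f$ gives $F^4\leq CV^3k_f$,
that is, $F^7\leq Ce^3k_f$. By H\"older's inequality and conservation
of energy,
$$\left(\int F^{7/4}\,dx\right)^4
\leq C\left(\int e\,dx\right)^3\int k_f\,dx\leq C\int k_f\,dx ,$$
and Theorem \ref{idM} applies. The argument for $g$ is identical. For
RVP, replace $v_1,M,v_0,k_f$ by $u,1,\gamma,K_{\alpha\alpha}$.
\done

The local charges therefore decay, wherever the window is placed.

\begin{theorem}\label{local}
Consider VP or RVP with $\Lambda\leq2$, or a cold solution of RVM. For
every species and every $R>0$,
$$\lim_{t\to\infty}\ \sup_{y\in\mathbb{R}}\int_{|x-y|<R}F(t,x)\,dx=0 .$$
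\end{theorem}
{\bf Proof:} Let
$$\eta(t)=\sup_y\int\big(R+1-|x-y|\big)_+F(t,x)\,dx .$$
By H\"older's inequality, $\eta\leq C\|F\|_4$ and
$\eta\leq C\|F\|_{7/4}$. So Theorem \ref{Lp} shows that $\eta^4$ or
$\eta^7$ is integrable on $[0,\infty)$. The particle flux is bounded
in $L^1(\mathbb{R})$ by conservation of mass and energy, so the
continuity equation shows that $\eta$ is Lipschitz. A nonnegative
Lipschitz function with an integrable power tends to zero.
\done

\section{Time Decay of the Field}

\begin{theorem}\label{Edecay}
For VP or RVP with $\Lambda\leq2$,
$\lim_{t\to\infty}\|E(t)\|_\infty=0$. For a cold solution of RVM,
$\lim_{t\to\infty}\|E_1(t)\|_\infty=0$.
\end{theorem}
{\bf Proof:} Write $E$ for $E_1$ in the second case. The energy bounds
$\|E(t)\|_2$, so each interval of length $R$ contains a point at which
$|E|\leq CR^{-1/2}$. Since $\partial_xE=\rho$,
$$\|E(t)\|_\infty\leq CR^{-1/2}+\sup_y\int_{|x-y|<R}|\rho(t,x)|\,dx .$$
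Let $t\to\infty$, using Theorem \ref{local}, and then let
$R\to\infty$.
\done

The field terms in the identities give quantitative statements.

\begin{theorem}\label{Eint}
For VP or RVP with $\Lambda<2$, and for cold solutions of RVM,
respectively,
$$\int_0^\infty\|E(t)\|_\infty^3\,dt<\infty,\qquad
\int_0^\infty\|E_1(t)\|_\infty^5\,dt<\infty .$$
Every smooth solution of RVM satisfies
$$\limsup_{T\to\infty}\frac1T\int_0^T\|E_1(t)\|_\infty^5\,dt
\leq108\,QH^2\ell\,\frac{m+P}{m^4}\,P^3 .$$
\end{theorem}
{\bf Proof:} Integrating $\partial_x(E^3)=3E^2\rho$ gives
$\|E\|_\infty^3\leq3\int E^2|\rho|\,dx$. The first bound now follows
from Theorem \ref{idN}. For RVM put $D=\iint\Pi\,(f+g)\,dv\,dx$. By
H\"older's inequality, (\ref{Pi}) and $M\leq v_0$,
\begin{align*}
\|E_1\|_\infty^3
&\leq3\left(\iint\frac{E_1^2}{M^2}(f+g)\,dv\,dx\right)^{1/3}
\left(\iint E_1^2M(f+g)\,dv\,dx\right)^{2/3}\\
&\leq3\left(2m^{-2}D\right)^{1/3}\left(H\|E_1\|_\infty^2\right)^{2/3}.
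\end{align*}
Thus $\|E_1\|_\infty^5\leq54H^2m^{-2}D$, and Theorem \ref{idM} gives
the other two bounds.
\done

The transverse field need not decay uniformly, since a free wave keeps
its size. It does decay in the mean for every observer slower than
light.

\begin{theorem}\label{EB}
For a cold solution of RVM, $|\xi|<1$ and $T\geq1$,
$$\sup_y\ \frac1T\int_0^T\left(|E|^2+B^2\right)(t,y+\xi t)\,dt
\leq\frac{C}{(1-|\xi|)^2}\,T^{-2/5}.$$
\end{theorem}
{\bf Proof:} Let $e,p,S$ denote $e_\phi,p_\phi,S_\phi$ for
$\phi\equiv1$. Then the right sides of (\ref{mom}) and (\ref{en})
vanish, and
$$\frac{d}{dt}\int_{y+\xi t}^\infty(p-\xi e)\,dx
=\left(S-2\xi p+\xi^2e\right)(t,y+\xi t).$$
The integral on the left has absolute value at most $2H$. On the
right,
\begin{align*}
S-2\xi p+\xi^2e
={}&\int v_0(\hat v_1-\xi)^2(f+g)\,dv-\tfrac12(1-\xi^2)E_1^2\\
&+\tfrac12(1+\xi^2)\left(E_2^2+B^2\right)-2\xi E_2B\\
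\geq{}&\tfrac12(1-|\xi|)^2\left(E_2^2+B^2\right)-\tfrac12E_1^2 .
\end{align*}
Integrate over $[0,T]$. The result follows because
$\int_0^T\|E_1\|_\infty^2\,dt\leq CT^{3/5}$, by Theorem \ref{Eint} and
H\"older's inequality.
\done

\section{The Limiting Profile}

The last theorem describes the plasma on the scale $x\sim t$.
Convergence of measures is understood against bounded continuous
functions.

\begin{theorem}\label{profile}
For VP or RVP with $\Lambda<2$, the measures $t\mu(t,t\xi)\,d\xi$
converge as $t\to\infty$. For a cold solution of RVM, the measures
$tF(t,t\xi)\,d\xi$ and $tG(t,t\xi)\,d\xi$ converge to one and the same
limit.
\end{theorem}
{\bf Proof:} For RVM write $\mu=F$ and $\M=\f$. In every case let
$\M_0=\int\mu\,dx$, which we may assume positive. Let $\phi\geq0$ be
smooth, not identically zero, and compactly supported in $(0,\M_0)$.
We first find densities $e_\phi\geq0$ and $p_\phi$ such that
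\begin{equation}\label{bal}
\partial_te_\phi+\partial_xp_\phi=s^0,\qquad
\frac{d}{dt}\int p_\phi\,dx=\int s^1\,dx,\qquad
\int_0^\infty\!\!\int\left(|s^0|+|s^1|\right)dx\,dt<\infty .
\end{equation}

For RVM these are the densities of Section 2. Indeed
$|\sigma|,|\tau|\leq\|\phi'\|_\infty$, so (\ref{bal}) follows from
(\ref{mom}), (\ref{en}), (\ref{Pi}), (\ref{k}) and Theorem \ref{idM}.

For VP and RVP let $p=\sum m_\alpha p_\alpha$ and
$p_\phi=\phi(\M)p$. We have
$$\partial_t\M=-\sum_\alpha m_\alpha\int\omega f_\alpha\,du,\qquad
\partial_tp+\partial_x\Big(\sum_\alpha m_\alpha\int u\,\omega f_\alpha\,du
-\frac12E^2\Big)=0 ,$$
and so we may take
$$s^1=\frac12\,\phi'(\M)\Big(\sum_{\alpha,\beta}m_\alpha m_\beta
K_{\alpha\beta}-\mu E^2\Big).$$
For VP let $e_\phi=\phi(\M)\mu$; then $s^0=0$. For RVP let
$e_\phi=\phi(\M)e$, where
$e=\sum m_\alpha\int\gamma f_\alpha\,du+\frac12E^2$ satisfies
$\partial_te+\partial_xp=0$. Then
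\begin{align*}
s^0=\frac12\,\phi'(\M)\Big(&\sum_{\alpha,\beta}m_\alpha m_\beta\iint
\big(\gamma(u)-\gamma(w)\big)\big(\omega(u)-\omega(w)\big)
f_\alpha(w)f_\beta(u)\,du\,dw\\
&-E^2\sum_\alpha m_\alpha\int\omega f_\alpha\,du\Big).
\end{align*}
Here $|\gamma'|=|\omega|\leq1$. In both cases, therefore, $|s^0|$ and
$|s^1|$ are at most $C(\sum K_{\alpha\beta}+\mu E^2)$, and (\ref{bal})
follows from Theorem \ref{idN}.

By (\ref{bal}), $\int e_\phi\,dx$ and $\int p_\phi\,dx$ converge as
$t\to\infty$. The first limit is positive, because $e_\phi$ dominates
a positive multiple of $\phi(\M)\mu$, whose integral is $\int\phi$.
Moreover
$$\frac{d}{dt}\int xe_\phi\,dx=\int p_\phi\,dx+\int xs^0\,dx .$$
Either $s^0=0$ or $s^0$ is supported in $|x|\leq C+t$. By dominated
convergence, the last term contributes $o(t)$ after integration over
$[0,t]$. Hence the center $z_\phi=\int xe_\phi\,dx\big/\int e_\phi\,dx$
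has a finite asymptotic velocity
$$V_\phi=\lim_{t\to\infty}z_\phi(t)/t .$$

For $0<a<\M_0$ define $X(t,a)=\min\{x:\M(t,x)\geq a\}$. Given $a<b$,
choose $\phi$ with support in $(a,b)$. For large $t$, $e_\phi$
vanishes unless $a<\M<b$. This is immediate for VP and RVP. For RVM it
holds because $\phi$ is evaluated only between $\g$ and $\f$, and
$\|\f-\g\|_\infty\to0$ by Theorem \ref{Edecay}. Thus
$X(t,a)\leq z_\phi(t)\leq X(t,b)$ for large $t$, and
$$\limsup_{t\to\infty}\frac{X(t,a)}t\leq V_\phi
\leq\liminf_{t\to\infty}\frac{X(t,b)}t .$$
So the lower and upper limits of $X(t,a)/t$ are finite, and the open
intervals between them are disjoint for different $a$. Only countably
many of these intervals can be nonempty. Hence $X(t,a)/t$ has a limit
$V(a)$ for almost every $a$. For bounded continuous $\psi$,
$$\int\psi(x/t)\,\mu(t,x)\,dx=\int_0^{\M_0}\psi\big(X(t,a)/t\big)\,da
\longrightarrow\int_0^{\M_0}\psi(V(a))\,da .$$
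Finally, for RVM the distribution functions $\f$ and $\g$ differ by
$E_1$, which tends to zero uniformly. So $G$ has the same limit as
$F$.
\done

\noindent\underline{\textbf{Remarks:}}

\noindent\textbf{1.} Cold solutions are global by the iteration of
\cite{GS} (see \cite{Bos} for one mobile species). The a priori bounds
it needs are as follows. We have $|E_1|\leq Q$ and
$(\partial_t\pm\partial_x)(E_2\pm B)=-j_2$, and $|j_2|$ is at most a
constant times the width of the $v_1$ support. Gronwall's inequality
then bounds the fields and the support on finite time intervals. For
$\psi=\hat v_2/(1\mp\hat v_1)$,
$$\pm\partial_x\int\hat v_2f\,dv
=(\partial_t\pm\partial_x)\int\psi f\,dv-\int\dot\psi f\,dv ,$$
where the derivative $\dot\psi$ along characteristics contains no
derivatives of the fields. Integrating this along light rays bounds
$\partial_xE_2$ and $\partial_xB$, and hence the derivatives of
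$\tilde f$ and $\tilde g$.\\

\noindent\textbf{2.} The two problems treated here are linked. If a
smooth solution of (\ref{RVM}) is even in $v_2$ and has $E_2=B=0$,
each value of $v_2$ acts as a separate species of RVP, with mass $M$
and $u=v_1/M$. This system is studied in \cite{GPS2}. Suppose that
$|v_2|\leq V_\pm$ on the two supports and
$$\left(1+V_+^2/m_+^2\right)\left(1+V_-^2/m_-^2\right)\leq4 .$$
Then the proof of Theorem \ref{idN} applies with integrals in place of
sums. Any two species of the same sign have
$\Gamma_{\alpha\beta}\geq m^2$, so (\ref{n4}) can be applied to the
bounded marginals of $f$ and $g$ in $u$. Thus Theorems \ref{Lp},
\ref{local} and \ref{Edecay} hold for these smooth solutions too.\\

\noindent\textbf{3.} The inequality $|\hat v|<1$ used in (\ref{Pi}) is
essential. Take unit masses and replace $\hat v$ by $v$ in
(\ref{RVM}). For any $\xi>1$ let $A=A(x-\xi t)$ solve
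$$A'=\lambda e^{-A^2/8},\qquad\lambda^2=4\sqrt2\,\pi/(\xi^2-1).$$
Set $E_1=0$, $B=A'$, $E_2=\xi A'$ and, with a Gaussian ansatz like
that of \cite{Cha},
$$f,\,g=\exp\left(-\tfrac12\left[(v_1-\xi)^2+v_2^2+(v_2\pm A)^2\right]\right).$$
The exponents are constant on characteristics. One computes
$F=G=\sqrt2\,\pi e^{-A^2/4}$ and $j_2=-AF=(\xi^2-1)A''$, so the Maxwell
equations hold. Since $dx=\lambda^{-1}e^{A^2/8}\,dA$, the mass and
energy are finite. The nonrelativistic system therefore has neutral
travelling waves which never disperse, although their support is not
compact.\\

\noindent\textbf{4.} We do not know whether decay persists when
$\Lambda>2$. Theorem \ref{sharp} excludes only the functionals
(\ref{L}). By Remark 2, a decay theorem for all smooth solutions of
(\ref{RVM}) would have to cover a continuum of masses with arbitrarily
large $\Lambda$.

\end{document}
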